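\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathbb D^{1,2}}
\newcommand{\U}{\mathcal U}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\hh}{\mathsf h}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\HS}{\mathrm{HS}}

\title{Lipschitz images of the Wiener measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

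\begin{abstract}
A Lipschitz map from the Wiener space onto a probability measure transfers the Gaussian functional inequalities to that measure. We study the class of all measures that admit such a map. We prove that, in every complete separable metric space, this class is closed under weak convergence with no loss in the Lipschitz constant. It is exactly the closure of the Lipschitz images of finite-dimensional Gaussian measures, and it is strictly larger than their union.

We then show that the two notions of contraction used in the study of the Brownian transport map agree after tensorization. A measure is the image of an almost-sure contraction if and only if all of its tensor powers are images of contractions in expectation with the same constant. This remains true if the $n$th map misses its target by $o(\sqrt n)$ in Wasserstein distance. The main tool is a compactness theorem in law for the Malliavin--Sobolev space $\DD$, which substitutes for the Rellich theorem in infinite dimensions.
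\end{abstract}

\maketitle

\section{Introduction}

Caffarelli's contraction theorem \cite{Caf} states that a measure which is more log-concave than the standard Gaussian $\gamma_d$ is the image of $\gamma_d$ under a 1-Lipschitz map. Gaussian functional inequalities then pass to that measure by the chain rule. Mikulincer and Shenfeld \cite{MS} proposed to replace $\gamma_d$ by the Wiener measure $\gamma$. Following them, a measurable map $T$ from the Wiener space $\Omega$ to a metric space $(X,\rho)$ is an \emph{almost-sure contraction with constant $C$} if, for $\gamma$-a.e. $\omega$,
\begin{equation}\label{eq:contraction}
\rho\big(T(\omega+h),T(\omega)\big)\le C|h|_H\quad\text{for all } h\in H,
\end{equation}
where $H$ is the Cameron--Martin space. For $X=\R^d$ this amounts to an almost-sure bound on the operator norm $|\D T|$ of the Malliavin derivative. The weaker requirement $\EE_\gamma[|\D T|^2]\le C^2$ is called \emph{contraction in expectation}. The Brownian transport map of \cite{MS} is an almost-sure contraction for compactly supported semi-log-concave targets and for Gaussian mixtures with a compactly supported mixing measure. For isotropic log-concave targets it is a contraction in expectation, with a constant that is polylogarithmic in the dimension.

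Much of the subsequent work has estimated the derivative of a particular map, such as the heat flow map \cite{KM,FMS} or the Brenier map \cite{Gw1,Gw2}. In the other direction, there are now obstructions to the existence of any Lipschitz map onto certain curved spaces \cite{Ary,DM}. For applications the identity of the map is irrelevant, and the natural quantity is
\[
\Lambda(p):=\inf\{C: p=T_*\gamma\text{ for an almost-sure contraction $T$ with constant $C$}\}.
\]
This paper is about $\Lambda$ itself. We ask whether the infimum is attained, how it behaves under limits, and how it is related to contraction in expectation.

The difficulty is a lack of compactness. On a fixed $\R^N$ one can pass to the limit in a sequence of Lipschitz maps by the Arzel\`a--Ascoli theorem. On $\Omega$ one cannot. If $g_1,g_2,\dots$ are independent standard Gaussians, then the functions
\begin{equation}\label{eq:example}
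F_n=\Big(\sum_{j\le n}g_j^2\Big)^{1/2}-\sqrt n
\end{equation}
are 1-Lipschitz and converge in law to a nondegenerate Gaussian, but they tend weakly to $0$ in $L^2$. This remains so after any orthogonal changes of variables. A limiting map therefore has to be built on new Gaussian coordinates, which are nonlinear functions of the old ones.

\subsection{Closure under weak limits}
Our first result identifies the measures which can be reached from the Wiener space.

\begin{theorem}\label{thm:closure}{\normalfont(Closure)}
Let $p$ be a probability measure on a complete separable metric space $X$ and let $C\ge 0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $p$ is the image of $\gamma$ under an almost-sure contraction with constant $C$.
\item $p$ is a weak limit of images of the measures $\gamma_N$ under $C$-Lipschitz maps $\R^N\to X$.
\item $p$ is a weak limit of measures $p_n$ with $\limsup_n\Lambda(p_n)\le C$.
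\end{enumerate}
In particular, $\Lambda$ is lower semicontinuous and the infimum defining it is attained when finite.
\end{theorem}

The content of the theorem is the implication (iii)$\Rightarrow$(i), in which the approximating maps need not be related to each other in any way. Here are some ways to read it.

\begin{itemize}
\item \emph{Removing cutoffs.} Lipschitz bounds for field theories are usually proved for regularized models, uniformly in the regularization \cite{She,BBD}. By Theorem \ref{thm:closure}, or by Corollary \ref{cor:extension} below, such a bound yields a transport map onto every limit point. No convergence of the maps has to be shown.

\item \emph{Gromov's Gaussian pyramid.} In metric measure geometry, the virtual infinite-dimensional Gaussian space is defined as a closure: it consists of the limits, in box distance, of 1-Lipschitz images of the measures $\gamma_N$ \cite{Gro,Shi}. Box convergence is weak convergence inside a common complete separable space \cite{GPW,Loh}. Hence this closure has an exact model, namely the Wiener space.

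\item \emph{The role of infinite dimensions.} The closure in (ii) cannot be omitted. Proposition \ref{prop:star} gives a compactly supported measure on $\R^2$ with $\Lambda(p)<\infty$ which is not a Lipschitz image of any $\gamma_N$, whatever the constant.
\end{itemize}

We also obtain an extension theorem in the style of Kolmogorov, with no consistency condition on the maps.

\begin{corollary}\label{cor:extension}{\normalfont(Extension)}
Let $p$ be a probability measure on $\R^{\N}$ whose finite-dimensional marginals all satisfy $\Lambda\le C$. Then $p=T_*\gamma$ for a measurable map $T:\Omega\to\R^\N$ such that, for $\gamma$-a.e. $\omega$,
\[
|T(\omega+h)-T(\omega)|_{\ell^2}\le C|h|_H\quad\text{for all }h\in H.
\]
\end{corollary}

\subsection{Contraction in expectation}
For a single measure, contraction in expectation is much weaker than almost-sure contraction. The exponential distribution admits the former and not the latter. To compare the two notions set
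\[
\mathcal E(p):=\inf\big\{\EE_\gamma[|\D T|^2]: T\in\DD(\R^d),\ T_*\gamma=p\big\}.
\]

\begin{theorem}\label{thm:tensor}{\normalfont(Tensorization)}
For every probability measure $p$ on $\R^d$,
\[
\Lambda(p)^2=\lim_{n\to\infty}\mathcal E(p^{\otimes n})=\sup_n\mathcal E(p^{\otimes n}).
\]
\end{theorem}

This would be immediate if only product maps were allowed, since the norm of their derivative is a maximum of $n$ independent terms. The theorem says that nothing is gained by letting the $n$ coordinates cooperate. It is a counterpart, for transport maps, of Gozlan's theorem \cite{Goz} that dimension-free Gaussian concentration is equivalent to Talagrand's inequality.

We deduce Theorem \ref{thm:tensor} from a stronger statement, in which neither the target nor the derivative bound has to be exact. Below, $s_j(\D T)$ are the singular values of $\D T$ and $W_2$ is the quadratic Wasserstein distance.

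\begin{theorem}\label{thm:approx}{\normalfont(Approximate contractions give exact ones)}
Let $p$ be a probability measure on $\R^d$. Suppose that for infinitely many $n$ there are $T_n\in\DD(\R^{dn})$ and random variables $Z_n\ge0$, with $\sup_n\EE_\gamma[Z_n^2]<\infty$, such that
\begin{equation}\label{eq:approx}
W_2^2\big((T_n)_*\gamma,\,p^{\otimes n}\big)=o(n)\qquad\text{and}\qquad \EE_\gamma\Big[\sum_j\big(s_j(\D T_n)-Z_n\big)_+^2\Big]=o(n).
\end{equation}
Then $p$ is the image of $\gamma$ under an almost-sure contraction with constant $\liminf_n\EE_\gamma[Z_n]$.
\end{theorem}

\subsection{Log-concave measures}
Most classes of measures for which dimension-free bounds are sought are closed under products. For such a class, three apparently different problems coincide.

\begin{corollary}\label{cor:class}
Let $\mathcal C$ be a class of probability measures on Euclidean spaces which is closed under products, and let $C\ge0$. The following are equivalent.
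\begin{enumerate}[(i)]
\item Every $p\in\mathcal C$ is the image of $\gamma$ under an almost-sure contraction with constant $C$.
\item Every $p\in\mathcal C$ is the image of $\gamma$ under a map with $\EE_\gamma[|\D T|^2]\le C^2$.
\item There is a sequence $\epsilon_d\to0$ such that every $p\in\mathcal C$ on $\R^d$ satisfies $W_2(T_*\gamma,p)\le\epsilon_d\sqrt d$ for some map with $\EE_\gamma[|\D T|^2]\le C^2$.
\end{enumerate}
\end{corollary}

Two classes are of particular interest.

\begin{itemize}
\item \emph{Isotropic log-concave measures.} It was observed in \cite{MS} that (ii) for this class would imply the Kannan--Lov\'asz--Simonovits conjecture. The conjecture has since been proved, by Bizeul, Klartag and Lehec \cite{BKL} and by Song and Zhang. Corollary \ref{cor:class} shows that (ii) fails for every $C$ and every choice of map, because (i) fails for the exponential distribution. This failure can also be seen from the Maurey--Pisier inequality. The corollary shows that failure of (i) is the only possible obstruction to (ii).

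\item \emph{Subgaussian log-concave measures.} Let $\mathcal C$ consist of the log-concave measures whose Laplace transforms are at most $e^{|\theta|^2/2}$. This condition is necessary for a centered measure to have $\Lambda\le1$, and it is now known to imply a dimension-free logarithmic Sobolev inequality \cite{OAI}. The natural endpoint of Caffarelli's theorem would be (i) for this class with a universal $C$. \emph{We do not prove or disprove this statement.} We show that it is equivalent to (iii). It would therefore suffice to construct maps whose derivative is bounded on average and whose error per coordinate tends to zero, however slowly.
\end{itemize}

\subsection{Compactness in Malliavin--Sobolev space}
All of the above follows from Theorem \ref{thm:compact}, whose simplest case is the following.

\begin{theorem}\label{thm:compactintro}{\normalfont(Compactness in law)}
Let $T_n\in\DD(\R^d)$ converge in law to $p$, and suppose that $\liminf_n\EE_\gamma[|\D T_n|^2]<\infty$. Then there is $T\in\DD(\R^d)$ with law $p$ such that
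\[
\EE_\gamma[|\D T|^2]\le\liminf_n\EE_\gamma[|\D T_n|^2].
\]
In particular, the infimum defining $\mathcal E(p)$ is attained when finite.
\end{theorem}

Known criteria for compactness in $L^2(\gamma)$ require additional regularity of the Malliavin derivative \cite{DMN}, and \eqref{eq:example} shows that some such condition is needed. Theorem \ref{thm:compactintro} gives up convergence in $L^2$ and needs none.

The proof rests on the fact that polynomials in Gaussian variables can be rewritten as functions of polynomials that are themselves nearly Gaussian. This idea is not ours. It appears in finite form in the work of Kane \cite{Kan} and of De and Servedio \cite{DS}. Herry, Malicet and Poly \cite{HMP} used a limiting form to show that the laws of Gaussian polynomials of a given degree form a closed set, and theirs is the closest earlier result. The criterion for being nearly Gaussian is that of the fourth moment theorem \cite{NuP,NOL}. We give a short self-contained version of the decomposition, for all degrees at once. What we add is that \emph{the change of variables does not increase the derivative}: a new coordinate of degree $q$ has a gradient of asymptotic length $\sqrt q\ge1$, and the gradients of distinct coordinates are asymptotically orthogonal.

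Our arguments are not constructive. The maps they produce need not be adapted, and need not be Brownian transport maps.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the facts we need about the Wiener space. Section \ref{sec:compact} proves the compactness theorem. Section \ref{sec:closure} applies it to almost-sure contractions, proving Theorem \ref{thm:closure} and Corollary \ref{cor:extension}, and contains the planar example. Section \ref{sec:tensor} proves the results on tensor powers.

\section{Preliminaries}\label{sec:prelim}
The material in this section is standard \cite{Bog,Nua}. We write $\|\cdot\|_r$ for the norm of $L^r(\gamma)$.

\subsection*{Wiener space}
By expanding Brownian motion in the Schauder basis we identify $\Omega$ with $\R^\N$, the measure $\gamma$ with the law of a sequence $g=(g_1,g_2,\dots)$ of independent standard Gaussians, and $H$ with $\ell^2$. A finite product of copies of $(\Omega,\gamma,H)$ is again a copy of it. We let $\mathcal F_m:=\sigma(g_1,\dots,g_m)$ and fix a countable dense subset $H_0\subset H$ containing $0$.

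By the Cameron--Martin theorem, if a property holds at $\gamma$-a.e. point then, for $\gamma$-a.e. $\omega$, it holds on all of $\omega+H_0$. Applying this to \eqref{eq:contraction} and using the triangle inequality, we see that $T$ is an almost-sure contraction with constant $C$ if and only if $h\mapsto T(\omega+h)$ is $C$-Lipschitz on $H$ for $\gamma$-a.e. $\omega$. In the same way, two almost-sure contractions which agree $\gamma$-a.e. agree on all of $\omega+H$ for $\gamma$-a.e. $\omega$.

\subsection*{Malliavin calculus}
We denote by $D$ the Malliavin derivative, by $\DD$ its domain in $L^2(\gamma)$, and by $\delta$ its adjoint. For $T\in\DD(\R^d)$, the operator $\D T:H\to\R^d$ has norm
\begin{equation}\label{eq:opnorm}
|\D T|=\sup_\theta|D\langle\theta,T\rangle|_H,
\end{equation}
where $\theta$ ranges over any countable dense subset of the unit sphere. We will use the following correspondence; see \cite[Section 5.11]{Bog} and \cite[Section 2]{MS}.

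\begin{lemma}\label{lem:rad}
An almost-sure contraction $T:\Omega\to\R^d$ with constant $C$ belongs to $\DD(\R^d)$ and satisfies $|\D T|\le C$ $\gamma$-a.e. Conversely, if $T\in\DD(\R^d)$ and $|\D T|\le C$ $\gamma$-a.e., then $T$ has a Borel version which is an almost-sure contraction with constant $C$.
\end{lemma}

If $F\in\DD$ and $m\in\N$ then, for $\gamma_m$-a.e. $x$, the section $F(x,\cdot)$ obtained by freezing the first $m$ coordinates belongs to $\DD$. Its derivative consists of the remaining components of $DF(x,\cdot)$. This follows from polynomial approximation and Fubini's theorem.

\subsection*{Wiener chaos}
Let $\mathcal H_q$ be the $q$th Wiener chaos and let $J_q$ be the orthogonal projection onto it. The number operator $N:=\delta D$ acts on $\mathcal H_q$ as multiplication by $q$, and
\begin{equation}\label{eq:tail}
\EE_\gamma[|DF|_H^2]=\sum_qq\|J_qF\|_2^2.
\end{equation}
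By hypercontractivity, the norms $\|\cdot\|_r$ with $1\le r<\infty$ are equivalent on $\mathcal H_0\oplus\dots\oplus\mathcal H_Q$ for each $Q$. For $F$ and $G$ in finite sums of chaoses set
\begin{equation}\label{eq:gamma}
\Gamma(F,G):=\langle DF,DG\rangle_H=\tfrac12\big(F\,NG+G\,NF-N(FG)\big).
\end{equation}

Each element of $\mathcal H_q$ is a multiple integral $I_q(f)$ of a symmetric tensor $f\in H^{\otimes q}$, and $\|I_q(f)\|_2^2=q!\|f\|^2$. The product formula reads
\begin{equation}\label{eq:product}
I_q(f)I_{q'}(f')=\sum_{r=0}^{q\wedge q'}r!\binom qr\binom{q'}rI_{q+q'-2r}(f\,\tilde\otimes_r f'),
\end{equation}
where $f\,\tilde\otimes_rf'$ is the symmetrization of the contraction of $r$ indices. By \eqref{eq:gamma}, $\Gamma(I_q(f),I_{q'}(f'))$ is given by the same sum with the $r$th term multiplied by $r$.

For $1\le r\le q-1$, let $\|f\|_{(r)}$ be the operator norm of $f$ viewed as a map $H^{\otimes r}\to H^{\otimes(q-r)}$. A contraction is the composition of this operator with a Hilbert--Schmidt operator, so
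\begin{equation}\label{eq:contr}
\|f\,\tilde\otimes_rf'\|\le\|f\|_{(r)}\|f'\|.
\end{equation}

\section{Compactness in law}\label{sec:compact}
The following theorem is the main result of this section. It treats countably many maps simultaneously, and it keeps track of a random bound on their derivatives.

\begin{theorem}\label{thm:compact}
For $k,n\in\N$ let $T_n^k\in\DD(\R^{d_k})$, and let $Z_n\ge0$ satisfy $\sup_n\|Z_n\|_2<\infty$. Suppose that
\begin{equation}\label{eq:hyp}
\lim_{n\to\infty}\big\|(|\D T_n^k|-Z_n)_+\big\|_2=0\quad\text{for every }k,
\end{equation}
and that $(T_n^k)_k$ converges in law, as $n\to\infty$, to a measure $\nu$ on $\prod_k\R^{d_k}$. Then there exist $T^k\in\DD(\R^{d_k})$ with joint law $\nu$, and $Z\ge0$, such that
\[
|\D T^k|\le Z\quad\gamma\text{-a.e. for every }k,\qquad \EE_\gamma[Z]\le\limsup_n\EE_\gamma[Z_n],\qquad \|Z\|_2\le\limsup_n\|Z_n\|_2.
\]
If all $Z_n$ are equal to a constant $C$, then $Z=C$.
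\end{theorem}

Theorem \ref{thm:compactintro} follows by passing to a subsequence which realizes the lower limit and taking $Z_n=|\D T_n|$.

The proof has three steps. In section \ref{subsec:algebra} we form an algebra out of bounded sequences of polynomials. In section \ref{subsec:generators} we show that this algebra is generated by independent Gaussian variables, and we compute their gradients. In section \ref{subsec:proof} we expand the maps $T_n^k$ in these variables and estimate the derivative of the limit by duality.

\subsection{An algebra of sequences}\label{subsec:algebra}
Fix a nonprincipal ultrafilter $\U$ on $\N$ and write $\lim_\U$ for limits along it. Call a sequence $(a_n)$ \emph{admissible} if it is bounded in $L^2(\gamma)$ and lies in $\mathcal H_0\oplus\dots\oplus\mathcal H_Q$ for some $Q$ independent of $n$. Call it \emph{null} if in addition $\lim_\U\|a_n\|_2=0$.

By hypercontractivity, the admissible sequences form an algebra and the null sequences form an ideal in it. Let $\mathcal A$ be the quotient, and write $[a_n]$ for the class of $(a_n)$. The operations $J_q$, $N$ and $\Gamma$ act term by term on $\mathcal A$. We set
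\[
\bE[a]:=\lim_\U\EE_\gamma[a_n],\qquad\langle a,b\rangle:=\bE[ab].
\]
Then $\mathcal A$ is the orthogonal algebraic direct sum of the eigenspaces $\bH_q:=J_q\mathcal A$ of $N$. Each $\bH_q$ is the ultrapower of $\mathcal H_q$, and is therefore a Hilbert space. Multiplication $\bH_r\times\bH_s\to\mathcal A$ is continuous, again by hypercontractivity.

For $q\ge1$ define
\[
\bP_q:=\big\{\xi\in\bH_q:\ \langle\xi,ab\rangle=0\text{ for all }a\in\bH_r,\ b\in\bH_{q-r},\ 1\le r\le q-1\big\}.
\]
In particular $\bP_1=\bH_1$. We call the elements of $\bP_q$ \emph{primitive}. Their gradients have constant inner products.

\begin{lemma}\label{lem:primitive}
If $\xi\in\bP_q$ and $\eta\in\bP_{q'}$, then $\Gamma(\xi,\eta)=q\langle\xi,\eta\rangle$.
\end{lemma}

\begin{proof}
Write $\xi=[I_q(f_n)]$ and $\eta=[I_{q'}(f'_n)]$. We first claim that
\begin{equation}\label{eq:small}
\lim_\U\|f_n\|_{(r)}=0\qquad\text{for }1\le r\le q-1.
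\end{equation}
Since $f_n$ is symmetric, there are symmetric tensors $u_n\in H^{\otimes r}$ and $v_n\in H^{\otimes(q-r)}$, of norm at most one, such that $\langle f_n,u_n\otimes v_n\rangle\ge\|f_n\|_{(r)}-\frac1n$. By \eqref{eq:product},
\[
\EE_\gamma\big[I_q(f_n)I_r(u_n)I_{q-r}(v_n)\big]=q!\,\langle f_n,u_n\otimes v_n\rangle.
\]
The left-hand side tends to zero along $\U$ because $\xi$ is primitive. This proves \eqref{eq:small}, and the same argument applies to $f_n'$.

Now expand $\Gamma(I_q(f_n),I_{q'}(f_n'))$ as a sum over $1\le r\le q\wedge q'$. By \eqref{eq:contr} and \eqref{eq:small}, every term with $r<q$ or $r<q'$ is null. If $q\ne q'$ this accounts for all terms, and also $\langle\xi,\eta\rangle=0$. If $q=q'$, the remaining term is the constant $q\cdot q!\,\langle f_n,f_n'\rangle$, whose limit is $q\langle\xi,\eta\rangle$.
\end{proof}

\subsection{Gaussian generators}\label{subsec:generators}
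Choose an orthonormal basis of each $\bP_q$, and let $(\xi_i)_{i\in I}$ be their union. Let $q_i\ge1$ be the degree of $\xi_i$. By Lemma \ref{lem:primitive},
\begin{equation}\label{eq:relations}
N\xi_i=q_i\xi_i,\qquad\Gamma(\xi_i,\xi_j)=q_i1_{i=j}.
\end{equation}
For a finitely supported multi-index $\alpha$ on $I$, let $\hh_\alpha$ be the corresponding product of orthonormal Hermite polynomials. Set
\[
|\alpha|:=\sum_i\alpha_i,\qquad w(\alpha):=\sum_i\alpha_iq_i\ge|\alpha|.
\]

\begin{proposition}\label{prop:basis}
For every polynomial $P$ in finitely many variables, $\bE[P(\xi)]$ equals the expectation of $P$ under the standard Gaussian measure. For every $q\ge0$, the elements $\hh_\alpha(\xi)$ with $w(\alpha)=q$ form an orthonormal basis of $\bH_q$.
\end{proposition}

\begin{proof}
The chain rules for $\Gamma$ and $N$ hold term by term, and hence in $\mathcal A$. Together with \eqref{eq:relations} they give
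\begin{equation}\label{eq:chain}
\Gamma(P(\xi),\xi_i)=q_i\,\partial_iP(\xi),\qquad NP(\xi)=\sum_iq_i\big(\xi_i\,\partial_iP(\xi)-\partial_i^2P(\xi)\big).
\end{equation}
Integration by parts gives $\bE[P(\xi)N\xi_i]=\bE[\Gamma(P(\xi),\xi_i)]$, that is,
\[
\bE[\xi_iP(\xi)]=\bE[\partial_iP(\xi)].
\]
This is the recursion which determines the Gaussian moments, so the first assertion follows. In particular the $\hh_\alpha(\xi)$ are orthonormal. By the second identity in \eqref{eq:chain}, $N\hh_\alpha(\xi)=w(\alpha)\hh_\alpha(\xi)$, so $\hh_\alpha(\xi)\in\bH_{w(\alpha)}$.

We prove completeness by induction on $q$, the case $q=0$ being clear. By definition, $\bH_q$ is the orthogonal sum of $\bP_q$ and of the closed span of the elements $J_q(ab)$, where $a\in\bH_r$, $b\in\bH_{q-r}$ and $1\le r\le q-1$. The space $\bP_q$ is spanned by those $\xi_i$ with $q_i=q$.

By the induction hypothesis and the continuity of multiplication, it remains to consider $a=\hh_\beta(\xi)$ and $b=\hh_{\beta'}(\xi)$. In that case $ab$ is a polynomial in $\xi$, hence a finite linear combination of the $\hh_\alpha(\xi)$. The projection $J_q$ retains the terms with $w(\alpha)=q$.
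\end{proof}

\subsection{Proof of Theorem \ref{thm:compact}}\label{subsec:proof}
It suffices to treat scalar functions. Indeed, we may apply the scalar case to the countable family $\langle\theta,T_n^k\rangle$, where $\theta$ ranges over a countable dense set of unit vectors containing the coordinate vectors. The linear relations among these functions persist in the limiting joint law, and \eqref{eq:opnorm} gives the bound on the operator norm. We therefore write $F_n^k$ in place of $T_n^k$.

For each $k$, \eqref{eq:hyp} shows that $M_k:=\sup_n\EE_\gamma[|DF_n^k|_H^2]$ is finite. The Poincar\'e inequality then bounds $\Var_\gamma[F_n^k]$, and tightness of the laws bounds the means. Hence $(F_n^k)_n$ is bounded in $L^2(\gamma)$.

\medskip\noindent\emph{Step 1. The limiting functions.} By Proposition \ref{prop:basis}, for each $k$ and $q$ we can expand
\[
[J_qF_n^k]=\sum_{w(\alpha)=q}c_\alpha^k\,\hh_\alpha(\xi).
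\]
Only countably many of the $\xi_i$ occur in these expansions. Adding further ones if necessary, we enumerate them as $\xi_1,\xi_2,\dots$. Fix representatives $\xi_i=[\xi_{i,n}]$ with $\xi_{i,n}\in\mathcal H_{q_i}$, and write $\xi^{(n)}:=(\xi_{i,n})_{i\in\N}$. Define
\[
F^k:=\sum_\alpha c_\alpha^k\,\hh_\alpha(g).
\]
Since $|\alpha|\le w(\alpha)$, \eqref{eq:tail} gives
\[
\sum_\alpha|\alpha|(c_\alpha^k)^2\le\sum_qq\lim_\U\|J_qF_n^k\|_2^2\le M_k,
\]
so $F^k\in\DD$.

By \eqref{eq:tail}, the part of $F_n^k$ in the chaoses of order greater than $Q$ has squared norm at most $M_k/Q$, uniformly in $n$. Thus, for every $\epsilon>0$, a suitable finite partial sum $P=\sum c_\alpha^k\hh_\alpha$ satisfies
\begin{equation}\label{eq:poly}
\|F^k-P(g)\|_2\le\epsilon\qquad\text{and}\qquad\lim_\U\|F_n^k-P(\xi^{(n)})\|_2\le\epsilon.
\end{equation}

\medskip\noindent\emph{Step 2. The joint law.} Let $\mathcal S$ be the space of continuous functions of polynomial growth which depend on finitely many coordinates. For fixed $m$, all moments of $(\xi_{1,n},\dots,\xi_{m,n})$ are bounded in $n$. The laws of these vectors therefore have a weak limit along $\U$, and by Proposition \ref{prop:basis} the limit has Gaussian moments. It is thus $\gamma_m$, and uniform integrability gives
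\begin{equation}\label{eq:law}
\lim_\U\EE_\gamma[\psi(\xi^{(n)})]=\EE_\gamma[\psi(g)]\qquad\text{for all }\psi\in\mathcal S.
\end{equation}
Combining \eqref{eq:poly} and \eqref{eq:law} we obtain, for every bounded Lipschitz $\varphi:\R^K\to\R$,
\[
\lim_\U\EE_\gamma[\varphi(F_n^1,\dots,F_n^K)]=\EE_\gamma[\varphi(F^1,\dots,F^K)].
\]
Hence $(F^k)_k$ has law $\nu$. The same two facts show that, for every polynomial $R$,
\begin{equation}\label{eq:pairing}
\lim_\U\EE_\gamma[F_n^k\,R(\xi^{(n)})]=\EE_\gamma[F^kR(g)].
\end{equation}

\medskip\noindent\emph{Step 3. The limiting bound.} By the Cauchy--Schwarz inequality and \eqref{eq:law}, the positive linear functional $\psi\mapsto\lim_\U\EE_\gamma[Z_n\psi(\xi^{(n)})]$ on $\mathcal S$ is bounded by $\lim_\U\|Z_n\|_2\cdot\|\psi(g)\|_2$. So there is $Z\ge0$ with $\|Z\|_2\le\lim_\U\|Z_n\|_2$ and
\begin{equation}\label{eq:Z}
\lim_\U\EE_\gamma[Z_n\psi(\xi^{(n)})]=\EE_\gamma[Z\psi(g)]\qquad\text{for all }\psi\in\mathcal S.
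\end{equation}
Taking $\psi=1$ gives $\EE_\gamma[Z]=\lim_\U\EE_\gamma[Z_n]$. If $Z_n\equiv C$, then \eqref{eq:law} gives $Z=C$.

\medskip\noindent\emph{Step 4. The derivative.} Let $u=(u_1,\dots,u_m)$ be a polynomial vector field on $\R^m$. Its Gaussian divergence is the polynomial $R(x):=\sum_i(x_iu_i(x)-\partial_iu_i(x))$. We lift $u$ to the $H$-valued random variable
\[
U_n:=\sum_{i=1}^m\frac1{q_i}\,u_i(\xi^{(n)})\,D\xi_{i,n}.
\]
Then
\[
\delta(U_n)=\sum_i\frac1{q_i}\Big(u_i(\xi^{(n)})\,N\xi_{i,n}-\Gamma\big(u_i(\xi^{(n)}),\xi_{i,n}\big)\Big).
\]
By \eqref{eq:relations} and \eqref{eq:chain}, the following identities hold in $\mathcal A$:
\begin{equation}\label{eq:lift}
[\delta(U_n)]=R(\xi),\qquad\big[|U_n|_H^2\big]=\sum_i\frac{u_i(\xi)^2}{q_i}.
\end{equation}
Since $q_i\ge1$, and $(a-b)_+^2\le(a^2-b^2)_+$ for $a,b\ge0$, the second identity implies
\begin{equation}\label{eq:length}
\lim_\U\big\|\big(|U_n|_H-|u(\xi^{(n)})|\big)_+\big\|_2=0.
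\end{equation}
We now compute
\begin{align*}
\EE_\gamma\langle DF^k,u(g)\rangle_H&=\EE_\gamma[F^kR(g)]=\lim_\U\EE_\gamma[F_n^k\,\delta(U_n)]&&\text{by \eqref{eq:pairing} and \eqref{eq:lift}}\\
&=\lim_\U\EE_\gamma\langle DF_n^k,U_n\rangle_H\le\lim_\U\EE_\gamma\big[Z_n|u(\xi^{(n)})|\big]&&\text{by \eqref{eq:hyp} and \eqref{eq:length}}\\
&=\EE_\gamma\big[Z\,|u(g)|\big]&&\text{by \eqref{eq:Z}.}
\end{align*}
Polynomial vector fields are dense in $L^2(\gamma;H)$, so this inequality extends to all $u\in L^2(\gamma;H)$. The choice $u=1_{\{|DF^k|_H>Z\}}DF^k$ shows that $|DF^k|_H\le Z$ $\gamma$-a.e. \qed

\section{Almost-sure contractions}\label{sec:closure}
We now apply Theorem \ref{thm:compact} with constant $Z_n$.

\begin{proof}[Proof of Theorem \ref{thm:closure}]
(i)$\Rightarrow$(ii). Let $T$ be as in (i). For $\gamma$-a.e. $\omega$ and every $N$, the map
\[
T_N^\omega(x):=T(x,\omega_{N+1},\omega_{N+2},\dots)
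\]
is $C$-Lipschitz on $\R^N$. For bounded continuous $\psi:X\to\R$,
\[
\int\psi(T_N^\omega)\,d\gamma_N=\EE_\gamma[\psi(T)\mid g_{N+1},g_{N+2},\dots](\omega).
\]
By the backward martingale theorem and Kolmogorov's zero-one law, this tends to $\int\psi\,dp$ for $\gamma$-a.e. $\omega$. Letting $\psi$ range over a countable convergence-determining family, we find $\omega$ such that $(T_N^\omega)_*\gamma_N\to p$ weakly.

(ii)$\Rightarrow$(iii). A $C$-Lipschitz function of finitely many coordinates is an almost-sure contraction with constant $C$.

(iii)$\Rightarrow$(i). After discarding finitely many terms, choose almost-sure contractions $T_n$ with laws $p_n$ and constants $C_n$, where $\limsup_nC_n\le C$. Let $(x_j)$ be dense in $X$, and let $(\psi_k)$ enumerate the functions $\min\{\rho(\cdot,x_j),l\}$ with $j,l\in\N$. Then
\begin{equation}\label{eq:kur}
\rho(x,y)=\sup_k|\psi_k(x)-\psi_k(y)|.
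\end{equation}
The map $\Psi:=(\psi_k)_k:X\to\R^\N$ is continuous and injective. By the Lusin--Souslin theorem, $\Psi(X)$ is a Borel set and $\Psi^{-1}$ is a Borel map on it.

By Lemma \ref{lem:rad}, $|D\psi_k(T_n)|_H\le C_n$. Moreover, $\Psi(T_n)$ converges in law to $\Psi_*p$. Theorem \ref{thm:compact} with $Z_n\equiv C$, followed by Lemma \ref{lem:rad}, gives almost-sure contractions $F^k:\Omega\to\R$ with constant $C$ such that $F:=(F^k)_k$ has law $\Psi_*p$.

In particular $F\in\Psi(X)$ $\gamma$-a.e. Hence, for $\gamma$-a.e. $\omega$, we have $F(\omega+H_0)\subset\Psi(X)$, and all the maps $h\mapsto F^k(\omega+h)$ are $C$-Lipschitz. Fix such an $\omega$. By \eqref{eq:kur}, the map $h\mapsto\Psi^{-1}F(\omega+h)$ is $C$-Lipschitz from $H_0$ to $X$. Since $X$ is complete, it extends to a $C$-Lipschitz map $\tau:H\to X$. By continuity, $\Psi(\tau(h))=F(\omega+h)$ for every $h\in H$.

Define $T:=\Psi^{-1}\circ F$ on the set $\{F\in\Psi(X)\}$, and let $T$ be constant elsewhere. Then $T$ has law $p$ and satisfies \eqref{eq:contraction}.

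The last assertion of the theorem follows by applying (iii)$\Rightarrow$(i) to a subsequence which realizes the lower limit, and to the constant sequence $p_n=p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extension}]
By Theorem \ref{thm:closure}, for each $n$ there is an almost-sure contraction $T_n:\Omega\to\R^n$ with constant $C$ onto the law of the first $n$ coordinates under $p$. For $k\le n$ let $T_n^k$ consist of the first $k$ components of $T_n$, and for $k>n$ let $T_n^k=0$.

Theorem \ref{thm:compact} with $Z_n\equiv C$, together with Lemma \ref{lem:rad}, gives almost-sure contractions $T^k:\Omega\to\R^k$ with constant $C$ and with the limiting joint law. In particular, $T^k$ agrees $\gamma$-a.e. with the first $k$ components of $T^{k+1}$. As noted in section \ref{sec:prelim}, these relations then hold on all of $\omega+H$ for $\gamma$-a.e. $\omega$.

Let the $k$th component of $T$ be the $k$th component of $T^k$. Then $T$ has law $p$, and the required inequality follows by letting $k\to\infty$ in the inequality for $T^k$.
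\end{proof}

The next example shows that the Wiener space is needed in Theorem \ref{thm:closure}, even for targets in the plane.

\begin{proposition}\label{prop:star}
There is a compactly supported probability measure $p$ on $\R^2$ with $\Lambda(p)\le4$ which is not the image of $\gamma_N$ under a Lipschitz map for any $N$.
\end{proposition}

\begin{proof}
Let $t_k:=2\sqrt{\log(k+1)}$ and $\ell_k:=1/t_k\le1$, and let $e_1,e_2,\dots$ be distinct unit vectors in $\R^2$. The star $K:=\bigcup_k[0,\ell_k]e_k$ is compact, and the components of $K\setminus\{0\}$ are its legs.

The event $\{g_k-t_k\to-\infty\}$ has full measure and is invariant under translation by $H$. On this event define
\[
u_k:=(g_k-t_k)_+,\qquad s_k:=\min\Big\{\ell_k,\big(u_k-\sup_{j\ne k}u_j\big)_+\Big\},\qquad T:=\sum_ks_ke_k.
\]
At most one $s_k$ is nonzero, so $T$ takes values in $K$. A translation by $h$ changes at most two of the $s_k$, each by at most $2|h|_H$. Thus $T$ is an almost-sure contraction with constant $4$. Let $p$ be its law.

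Since $\sum_j\gamma[g_j>t_j]\le\sum_j(j+1)^{-2}\le\frac23$, there is a universal $c>0$ such that
\begin{equation}\label{eq:tips}
p[\{\ell_ke_k\}]\ge\tfrac13\,\gamma[g_k\ge t_k+1]\ge c\,(k+1)^{-4}.
\end{equation}

Suppose that $S:\R^N\to\R^2$ is $L$-Lipschitz and $S_*\gamma_N=p$. The set $S^{-1}(K)$ is closed and has full measure, so it is all of $\R^N$. For every $A>0$ we have
\[
\gamma_N[|x|>At_k]\le2^{N/2}(k+1)^{-A^2}.
\]
Comparing this with \eqref{eq:tips}, we find $A=A(N)$ and points $x_k$ such that $|x_k|\le At_k$ and $S(x_k)=\ell_ke_k$.

For $i\ne j$, the image of the segment $[x_i,x_j]$ is connected, so it passes through $0$. Hence $L|x_i-x_j|\ge\ell_i+\ell_j$. The points $x_1,\dots,x_k$ are therefore $1/(Lt_k)$-separated in the ball of radius $At_k$. Comparing volumes gives $k\le(1+2ALt_k^2)^N$, which is false for large $k$.
\end{proof}

\section{Tensor powers}\label{sec:tensor}
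The proof of Theorem \ref{thm:approx} uses compactness twice. The first use produces an infinite independent sequence whose derivatives are dominated by a single random variable $Z$. This variable is essentially determined by finitely many Gaussian coordinates, whereas the late members of the sequence are nearly independent of those coordinates. We freeze the coordinates at a point where $Z$ is small, and then use compactness again. The following proposition carries out the second step.

\begin{proposition}\label{prop:iid}
Let $S_1,S_2,\dots\in\DD(\R^d)$ be independent, each with law $p$. Suppose that $|\D S_i|\le Z$ $\gamma$-a.e. for all $i$, where $Z\in L^2(\gamma)$. Then $p$ is the image of $\gamma$ under an almost-sure contraction with constant $C:=\EE_\gamma[Z]$.
\end{proposition}

\begin{proof}
Fix $m\in\N$ and a bounded Lipschitz function $\psi:\R^d\to\R$, and set
\[
v_i:=\EE_\gamma[\psi(S_i)\mid\mathcal F_m]-\int\psi\,dp.
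\]
The variables $\psi(S_i)-\int\psi\,dp$ are orthogonal and bounded, so they tend weakly to zero in $L^2(\gamma)$. The same is then true of the $v_i$. On the other hand, $v_i$ is a function on $\R^m$ with $\|\nabla v_i\|_2\le\Lip(\psi)\|Z\|_2$. The embedding $W^{1,2}(\gamma_m)\subset L^2(\gamma_m)$ is compact, by \eqref{eq:tail} and because there are finitely many Hermite polynomials of each degree. Hence $v_i\to0$ in $L^2(\gamma_m)$.

By a diagonal argument we may pass to a subsequence of $(S_i)$ along which $v_i\to0$ $\gamma$-a.e., for every $m$ and every $\psi$ in a countable convergence-determining family.

For $\omega\in\Omega$, let $S_i^{m,\omega}$ be the section of $S_i$ obtained by freezing the first $m$ coordinates at $\omega_1,\dots,\omega_m$. Then $\gamma$-a.e. $\omega$ has the following three properties.
\begin{enumerate}[(a)]
\item For every $m$, the law of $S_i^{m,\omega}$ converges weakly to $p$ as $i\to\infty$.
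\item For all $m$ and $i$, we have $S_i^{m,\omega}\in\DD(\R^d)$ and
\[
\big\|(|\D S_i^{m,\omega}|-C)_+\big\|_2^2\le\EE_\gamma[(Z-C)_+^2\mid\mathcal F_m](\omega).
\]
\item As $m\to\infty$, $\EE_\gamma[(Z-C)_+^2\mid\mathcal F_m](\omega)\to(Z(\omega)-C)_+^2$.
\end{enumerate}
Here (a) is what we have just shown, (b) is the statement on sections from section \ref{sec:prelim}, and (c) is the martingale convergence theorem.

The event $\{Z\le C\}$ has positive probability, so we may fix an $\omega$ in it which satisfies (a)--(c). By (a), there are indices $i_m$ such that $R_m:=S_{i_m}^{m,\omega}$ converges in law to $p$. By (b) and (c), $\|(|\D R_m|-C)_+\|_2\to0$. Theorem \ref{thm:compact}, applied with the constant bound $C$, gives $T\in\DD(\R^d)$ with law $p$ and $|\D T|\le C$. We conclude by Lemma \ref{lem:rad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Pass to a subsequence along which $\EE_\gamma[Z_n]$ converges to its lower limit $C$. Write $T_n=(T_{n,1},\dots,T_{n,n})$, where $T_{n,i}=\pi_iT_n$ and $\pi_i:\R^{dn}\to\R^d$ is the projection onto the $i$th block.

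Truncating the singular values at $Z_n$ gives a decomposition $\D T_n=A+B$ with
\[
|A|\le Z_n,\qquad|B|_\HS^2=\sum_j\big(s_j(\D T_n)-Z_n\big)_+^2.
\]
We have $|\D T_{n,i}|\le Z_n+|\pi_iB|_\HS$ and $\sum_i|\pi_iB|_\HS^2=|B|_\HS^2$. Hence, by \eqref{eq:approx}, the numbers
\[
b_{n,i}:=\big\|(|\D T_{n,i}|-Z_n)_+\big\|_2^2
\]
satisfy $\sum_ib_{n,i}=o(n)$. Again by \eqref{eq:approx}, we can couple $T_n$ with $(Y_1,\dots,Y_n)\sim p^{\otimes n}$ so that the numbers $a_{n,i}:=\EE|T_{n,i}-Y_i|^2$ satisfy $\sum_ia_{n,i}=o(n)$.

Reorder the blocks so that $a_{n,i}+b_{n,i}$ is nondecreasing in $i$. This does not change $p^{\otimes n}$. For each fixed $i$ we now have
\[
a_{n,i}+b_{n,i}\le\frac{o(n)}{n-i+1}\longrightarrow0.
\]
Set $T_{n,i}:=0$ for $i>n$. Then $(T_{n,i})_{i\in\N}$ converges in law to $p^{\otimes\N}$, and \eqref{eq:hyp} holds.

Theorem \ref{thm:compact} gives independent $S_i\in\DD(\R^d)$ with law $p$, and $Z\in L^2(\gamma)$ with $\EE_\gamma[Z]\le C$, such that $|\D S_i|\le Z$ for all $i$. Proposition \ref{prop:iid} completes the proof.
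\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
Dropping a block of coordinates does not increase $|\D T|$, so $\mathcal E(p^{\otimes n})$ is nondecreasing in $n$.

Let $T$ be an almost-sure contraction onto $p$ with constant $C$. Applying $T$ to $n$ independent copies of the Wiener space gives an almost-sure contraction onto $p^{\otimes n}$ with the same constant. By Lemma \ref{lem:rad}, it follows that $\mathcal E(p^{\otimes n})\le\Lambda(p)^2$.

Conversely, suppose that $\sup_n\mathcal E(p^{\otimes n})<C^2$. Choose $T_n$ with law $p^{\otimes n}$ and $\EE_\gamma[|\D T_n|^2]\le C^2$. With $Z_n:=|\D T_n|$, both quantities in \eqref{eq:approx} vanish and $\EE_\gamma[Z_n]\le C$. Theorem \ref{thm:approx} gives $\Lambda(p)\le C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
The implication (i)$\Rightarrow$(ii) is Lemma \ref{lem:rad}, and (ii)$\Rightarrow$(iii) is trivial. Assume (iii), and let $p\in\mathcal C$ be a measure on $\R^d$. Since $p^{\otimes n}\in\mathcal C$, there are maps $T_n$ with $\EE_\gamma[|\D T_n|^2]\le C^2$ and
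\[
W_2^2\big((T_n)_*\gamma,p^{\otimes n}\big)\le\epsilon_{dn}^2\,dn=o(n).
\]
Theorem \ref{thm:approx} with $Z_n:=|\D T_n|$ gives (i).
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{thm:approx} cannot be weakened in two natural ways. Let $p$ be the exponential distribution, for which $\Lambda(p)=\infty$.

First, $o(n)$ cannot be replaced by $\epsilon n$ for a fixed $\epsilon>0$. A truncation of $p$ to a long interval is a Lipschitz image of $\gamma_1$, and its $n$th power is within squared distance $\epsilon n$ of $p^{\otimes n}$.

Second, the bound on the mean of the derivative cannot be replaced by a bound in probability. The measure $p^{\otimes n}$ can be approximated arbitrarily well in $W_2$ by the images of smooth maps which are locally constant outside a set of arbitrarily small measure.
\end{remark}

\end{document}
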